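\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\sharp$\medskip}

\title{Random Periodic Solutions of SPDEs via Integral Equations\\
and Pathwise Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we revisit the theorem of Feng and Zhao on random periodic
solutions of parabolic SPDEs with a hyperbolic linear part, a bounded
Lipschitz nonlinearity and additive noise. Under exactly their hypotheses,
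we obtain their conclusion on an extension of Wiener space, using
Schauder's theorem and averaging in place of Malliavin calculus. No
extension is needed if the Lipschitz constant is smaller than the distance
from $0$ to the spectrum, if the linear part is stable, or if the space
dimension is one. We leave the remaining case on Wiener space open, and to
that extent we fall short of the theorem as stated. However, the original
argument itself requires the first of these three conditions, under which
a contraction of a few lines suffices. For nonlocal drifts we show by an
example that the statement on Wiener space is false without this condition.
\end{abstract}

\section{Introduction}

After equilibria, periodic orbits are the first objects through which one
describes the long time behaviour of a dynamical system. For a periodically
forced parabolic equation with a hyperbolic linear part and a bounded
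nonlinearity, Schauder's fixed point theorem provides one. Under noise,
trajectories no longer close up. One asks instead for a solution which,
after one period, repeats itself with the noise shifted. This ties together
the solutions belonging to different realisations of the noise, and the
difficulty is to choose them consistently and measurably.

Such random periodic solutions were introduced by Zhao and Zheng \cite{ZZ}
for cocycles and by Feng, Zhao and Zhou \cite{FZZ} for semi-flows. Feng and
Zhao \cite{FZ} treated SPDEs by combining an infinite horizon integral
equation with a compactness criterion in Wiener-Sobolev spaces, which calls
for long estimates of Malliavin derivatives. The later papers
\cite{FWZ1,FWZ2} on multiplicative noise use the same tools, and we know of
no other proof of the main theorem of \cite{FZ}. Stationary solutions had
been constructed by contraction for small Lipschitz constants (Mohammed,
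Zhang and Zhao \cite{MZZ}) and by monotonicity (Arnold and Chueshov
\cite{AC}). On the other hand, Ochs and Oseledets \cite{OO} showed that
topological fixed point theorems do not carry over to general random
dynamical systems.

Let $D\subset\R^d$ be a bounded domain with smooth boundary, and let
$H=L^2(D)$ with norm $\|\cdot\|$. The equation of \cite{FZ} is
\begin{equation}\label{spde}
du=\big[\cL u+F(t,u)\big]dt+\sum_{k=1}^\infty\sigma_k(t)\phi_k\,dW^k(t),
\qquad u|_{\partial D}=0,
\end{equation}
where $\cL u=\frac12\sum_{i,j}\partial_j(a_{ij}\partial_iu)+cu$.

\medskip\noindent{\bf Condition (L).} {\it The functions $a_{ij}$ and $c$
are smooth on $\bar D$, and the matrix $(a_{ij})$ is symmetric and
uniformly positive definite.}\medskip

Here $(\phi_k)$ is an orthonormal basis of Dirichlet eigenfunctions of
$\cL$, with eigenvalues $\mu_1\ge\mu_2\ge\cdots\to-\infty$. The function
$F:\R\times\R\to\R$ acts on $H$ by $F(t,u)(x)=F(t,u(x))$. The $W^k$ are
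independent two-sided Brownian motions, realised as the coordinates of the
Wiener space $(\Omega,\mathcal F,P)$. The space $\Omega$ is Polish, and each
shift $\theta_t\omega=\omega(t+\cdot)-\omega(t)$, $t\ne0$, is an ergodic
$P$-preserving homeomorphism.

\medskip\noindent{\bf Condition (P).} {\it $F$ and all the $\sigma_k$ have
a common period $\tau>0$ in $t$.}

\begin{defi}[\cite{FZZ,FZ}]
Let $u(t,s,\psi,\omega)$ denote the solution of \eqref{spde} with value
$\psi$ at time $s$. A measurable map $Y:\R\times\Omega\to H$ is a random
periodic solution if, for all $t$ and $\omega$,
\[
u(t+\tau,t,Y(t,\omega),\omega)=Y(t+\tau,\omega)=Y(t,\theta_\tau\omega).
\]
\end{defi}

Our approach is to solve the integral equation for each path of the noise,
where compactness is elementary, and then to average over shifts. This
gives a random periodic solution on an extension of Wiener space. Averaging
with a fixed noise marginal is standard (Arnold \cite{Ar}), and enlarging
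the probability space to pass from a periodic measure to a periodic path
appears in \cite{FZ2}. We apply these ideas to the compact set of all
solutions of the integral equation, so that no dissipativity is needed.

We remove the extension in three cases. {\it When $d\ge2$, $\cL$ has a
positive eigenvalue and $\|\nabla F\|_\infty\ge\min_k|\mu_k|$, we neither
prove nor disprove the assertion of \cite[Theorem 2.4]{FZ} that a solution
exists on Wiener space itself.} At the end of Section 2 we explain why the
proof in \cite{FZ} does not cover this case either. We also give a
counterexample to the finite dimensional version
\cite[Theorem 2.4]{FZZ}. It shows that no argument using only the
boundedness and the Lipschitz continuity of the drift can cover this case.

\section{Infinite horizon integral equations and their pathwise solutions}

Suppose that $\cL$ is hyperbolic, that is, $\beta:=\min_k|\mu_k|>0$. Let
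$m\ge0$ be the number of positive eigenvalues, let $P^+$ and $P^-$ be the
projections onto the positive and negative spectral subspaces, and let
$T_t=e^{t\cL}$. Put
\[
G(t)=T_tP^-\quad(t\ge0),\qquad G(t)=-T_tP^+\quad(t<0).
\]
The forward-backward integral equation of \cite{FZ} then reads
\begin{equation}\label{ie}
Y(t)=\int_\R G(t-s)F(s,Y(s))\,ds
+\sum_{k=1}^\infty\int_\R\sigma_k(s)G(t-s)\phi_k\,dW^k(s).
\end{equation}
The stochastic integrals are defined only almost surely. Statements made
for every $\omega$ refer to a suitable version of them.

\begin{defi}
An extension of Wiener space is a probability space
$(\hat\Omega,\hat{\mathcal F},\hat P)$ with an invertible measure
preserving map $\hat\theta_\tau$ and a measurable map
$\pi:\hat\Omega\to\Omega$ such that $\pi_*\hat P=P$ and
$\pi\circ\hat\theta_\tau=\theta_\tau\circ\pi$. A map
$Y:\R\times\hat\Omega\to H$ is covariant if it is jointly measurable and
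$Y(t+\tau,\hat\omega)=Y(t,\hat\theta_\tau\hat\omega)$ for all $t$ and
$\hat\omega$.
\end{defi}

The Brownian motions and the stochastic integrals in \eqref{ie}, whose
integrands are deterministic, are carried to $\hat\Omega$ by $\pi$. Wiener
space is the trivial extension of itself.

Besides the Schauder-Tychonoff theorem, we use the following case of the
Kuratowski--Ryll-Nardzewski selection theorem.

\begin{thm}\label{sel}
Let $\cX$ be Polish, let $\cK$ be a compact metric space, and let
$\Gamma\subset\cX\times\cK$ be a closed set which projects onto $\cX$. Then
$\Gamma$ contains the graph of a Borel map $\cX\to\cK$.
\end{thm}

For $d=1$ only, we also use the zero number theorem of Angenent \cite{An}.

\begin{thm}\label{zero}
Let $D=(0,\ell)$, assume Condition (L), and let $q(t,x)$ be bounded and
measurable. Let $w$ be a strong solution of $w_t=\cL w+qw$ with Dirichlet
boundary conditions and $w(t_0,\cdot)\not\equiv0$. For $t>t_0$, the number
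of zeros of $w(t,\cdot)$ in $[0,\ell]$ is finite and nonincreasing. It
drops across every time at which $w=w_x=0$ at some point of $[0,\ell]$.
\end{thm}

We can now state the main result. Its hypotheses are those of
\cite[Theorem 2.4]{FZ}.

\begin{thm}\label{main}
Assume Conditions (L) and (P), with $\cL$ hyperbolic. Let $F$ be continuous
and bounded, with $\kappa:=\sup|\partial_uF|<\infty$. Suppose that
$\sum_k\sigma_k(t)^2<\infty$ and
$\sum_k|\sigma_k(t)-\sigma_k(s)|^2\le L_1|t-s|$ for all $s,t$.
\begin{enumerate}
\item[(i)] On some extension of Wiener space there is a covariant map $Y$
which satisfies \eqref{ie} at every time and every sample point. It is a
random periodic solution of \eqref{spde}.
\item[(ii)] If $\kappa<\beta$, or $m=0$, or $d=1$, then such a $Y$ exists
on Wiener space itself.
\end{enumerate}
\end{thm}

We first remove the noise term and then prove five short lemmas. Part (i)
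needs only the first two. The case $\kappa<\beta$ needs only
Lemma \ref{contr}.

We have $G(t)\phi_k=g_k(t)\phi_k$, where $g_k$ vanishes on one half-line
and $|g_k(t)|=e^{-|\mu_kt|}$ on the other. Hence
$\|G(t)\|\le e^{-\beta|t|}$, and $G$ is norm continuous away from $0$. By
dominated convergence,
\[
\delta(h):=\int_\R\|G(s+h)-G(s)\|\,ds\to0\qquad(h\to0).
\]
For bounded measurable $f:\R\to H$, put $\cG f(t)=\int_\R G(t-s)f(s)\,ds$.
Since no $\mu_k$ vanishes, $\cG f$ is the only bounded function whose
coordinates solve $z_k'=\mu_kz_k+f_k$.

Let $Y_1(t)$ be the last term of \eqref{ie}. The map
$t\mapsto(\sigma_k(t))_k\in\ell^2$ is continuous and periodic, so
$\Sigma:=\sup_t\sum_k\sigma_k(t)^2$ is finite. The It\^o isometry gives
\[
E\|Y_1(t)\|^2\le\Sigma/\beta,\qquad
E\|Y_1(t+h)-Y_1(t)\|^2\le2\Sigma\,\delta(h).
\]
Thus $Y_1$ has a jointly Borel version on $[0,\tau)\times\Omega$. Set it
equal to $0$ on the null set where $\int_0^\tau\|Y_1\|^2dt=\infty$, and
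extend it by $Y_1(t+n\tau,\omega)=Y_1(t,\theta_{n\tau}\omega)$,
$n\in\mathbb Z$. By Condition (P), this is still a version of the
stochastic integral. It is covariant, and $\omega\mapsto Y_1(\cdot,\omega)$
is a Borel map into the Polish space $\cX=L^2_{\rm loc}(\R;H)$.

For $y,z\in\cX$ define
\[
\cM(y,z)=\cG\big[F(\cdot,y+z)\big],\qquad \vartheta z=z(\cdot+\tau).
\]
Then $\cM(\vartheta y,\vartheta z)=\vartheta\cM(y,z)$, and $Y=Y_1+Z$ solves
\eqref{ie} exactly when
\begin{equation}\label{fp}
Z=\cM(Y_1,Z).
\end{equation}
Let $b=\|F\|_\infty{\rm vol}(D)^{1/2}$. Give $C(\R;H)$ the topology of
locally uniform convergence, and let $\cK$ be the closure in it of
$\{\cG f:\sup_t\|f(t)\|\le b\}$. This set is convex, and
$\vartheta\cK=\cK$.

\begin{lem}\label{comp}
The set $\cK$ is compact, and $\cM:\cX\times\cK\to\cK$ is continuous.
\end{lem}

\pf Let $\Pi_N$ be the projection onto the modes $k>N$, where $N\ge m$.
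Every $z\in\cK$ satisfies
\[
\|z(t)\|\le2b/\beta,\qquad \|\Pi_Nz(t)\|\le b/|\mu_{N+1}|,\qquad
\|z(t+h)-z(t)\|\le b\,\delta(h).
\]
The first two bounds confine $z(t)$ to a fixed compact subset of $H$, so
the Arzel\`a-Ascoli theorem applies. If $(y_n,z_n)\to(y,z)$, then for all
$T,N>0$,
\[
\sup_{|t|\le T}\|\cM(y_n,z_n)(t)-\cM(y,z)(t)\|
\le\kappa\int_{|s|\le T+N}\|y_n+z_n-y-z\|\,ds+\frac{4b}{\beta}e^{-\beta N}.
\]
Let $n\to\infty$ and then $N\to\infty$. \done

Now consider the Borel set of all pathwise solutions, with its natural
bijection:
\[
\hat\Omega=\{(\omega,z)\in\Omega\times\cK:\ z=\cM(Y_1(\cdot,\omega),z)\},
\qquad \hat\theta_\tau(\omega,z)=(\theta_\tau\omega,\vartheta z).
\]

\begin{lem}\label{inv}
There is a $\hat\theta_\tau$-invariant probability measure $\hat P$ on
$\hat\Omega$ whose marginal on $\Omega$ is $P$.
\end{lem}

\pf The set $\Gamma=\{(y,z)\in\cX\times\cK:z=\cM(y,z)\}$ is closed by
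Lemma \ref{comp}, and it projects onto $\cX$ by the Schauder-Tychonoff
theorem. By Theorem \ref{sel} it contains the graph of a Borel map $\zeta$.
Let $Q$ be the law of
$(\omega,Y_1(\cdot,\omega),\zeta(Y_1(\cdot,\omega)))$, let $\Theta$ be the
homeomorphism $\theta_\tau\times\vartheta\times\vartheta$ of
$\Omega\times\cX\times\cK$, and put
\[
Q_n=\frac1n\sum_{j=0}^{n-1}\Theta^j_*Q.
\]
Each $Q_n$ is carried by the closed invariant set $\Omega\times\Gamma$.
Since $Y_1$ is covariant, its marginal on $\Omega\times\cX$ is the law of
$(\omega,Y_1(\cdot,\omega))$. As $\cK$ is compact, $(Q_n)$ is tight. Any
weak limit point has the same marginal and is carried by
$\Omega\times\Gamma$. It is $\Theta$-invariant, because
$\Theta_*Q_n-Q_n$ has total variation at most $2/n$. Its projection to
$\Omega\times\cK$ is the required $\hat P$. \done

The next two lemmas use the classical contraction and monotone iteration
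methods; compare \cite{MZZ} and \cite{AC}.

\begin{lem}\label{contr}
If $\kappa<\beta$, then \eqref{fp} has a covariant solution on $\Omega$.
\end{lem}

\pf Fix $0<\varepsilon<\beta-\kappa$ and let
$\|f\|_\varepsilon^2=\int_\R e^{-2\varepsilon|t|}\|f(t)\|^2dt$. We have
$e^{-\varepsilon|t|}\le e^{\varepsilon|t-s|}e^{-\varepsilon|s|}$ and
$\int e^{\varepsilon|t|}|g_k(t)|\,dt\le(\beta-\varepsilon)^{-1}$. Young's
inequality in each coordinate therefore gives
\[
\|\cM(y,z)-\cM(y,z')\|_\varepsilon
\le\frac{\kappa}{\beta-\varepsilon}\,\|z-z'\|_\varepsilon .
\]
So the covariant maps $Z_0=0$, $Z_{n+1}=\cM(Y_1,Z_n)$ converge in this
norm, for every $\omega$, to a solution of \eqref{fp}. They also converge
at every $t$, since
$\|\cG f(t)\|\le C e^{\varepsilon|t|}\|f\|_\varepsilon$ by the
Cauchy-Schwarz inequality. Hence the limit is covariant. \done

\begin{lem}\label{mono}
If $m=0$, then \eqref{fp} has a covariant solution on $\Omega$.
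\end{lem}

\pf The semigroup $T_t$ preserves positivity, and $F(t,u)+\kappa u$ is
nondecreasing in $u$. Hence the map
\[
\cN(z)(t)=\int_{-\infty}^te^{-\kappa(t-s)}T_{t-s}
\big[F(s,Y_1(s)+z(s))+\kappa z(s)\big]ds
\]
preserves the pointwise order. Let
$\psi=\|F\|_\infty(-\cL)^{-1}1\ge0$. From
$(\kappa-\cL)^{-1}(\|F\|_\infty+\kappa\psi)=\psi$ we get
$-\psi\le\cN(-\psi)\le\cN(\psi)\le\psi$. Thus the covariant maps
$\cN^n(\psi)$ decrease and stay above $-\psi$. By dominated convergence
they converge in $H$, for every $(t,\omega)$, to a covariant $Z$ with
$Z=\cN(Z)$. This $Z$ is bounded, and its coordinates solve
$Z_k'=\mu_kZ_k+F(\cdot,Y_1+Z)_k$. This is \eqref{fp}. \done

For $d=1$ we compare solutions by their slopes at an endpoint. This device
is familiar from the theory of nonautonomous scalar parabolic equations;
see Shen and Yi \cite{SY}.

\begin{lem}\label{one}
If $d=1$, then \eqref{fp} has a covariant solution on $\Omega$, after $Y_1$
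is changed on an invariant null set.
\end{lem}

\pf Let $D=(0,\ell)$, and let $z\ne z'$ lie in the same fibre of
$\hat\Omega$ over $\Omega$. Then $w=z'-z$ is a mild solution of
$w_t=\cL w+h$, where $|h|\le2\|F\|_\infty$ and $|h|\le\kappa|w|$. By
parabolic $L^p$ regularity, $w$ is a strong solution and $w,w_x$ are
continuous on $\R\times[0,\ell]$. Moreover $h=qw$ with $|q|\le\kappa$. By
Theorem \ref{zero}, $w_x(t,0)$ is nonzero, and hence of one sign, for all
large $t$. Therefore
\[
z\prec z'\quad\Longleftrightarrow\quad
(z'-z)_x(n\tau,0)>0\ \text{ for all large }n
\]
is a strict total order on each fibre, and $\vartheta$ preserves it. It is
Borel, since $w_x(t,0)=\lim_j2j^2\int_0^{1/j}w(t,x)\,dx$.

As $P$ is ergodic, almost every ergodic component of $\hat P$ has marginal
$P$. So we may take $\hat P$ ergodic. Write
$\hat P=P(d\omega)\hat P_\omega(dz)$. Invariance gives
$\vartheta_*\hat P_\omega=\hat P_{\theta_\tau\omega}$ a.s. The function
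$(\omega,z)\mapsto\hat P_\omega\{z':z'\preceq z\}$ is thus invariant, and
so equals a constant $\rho$ a.s.

Fix a typical $\omega$, and draw $z_1,z_2,z_3$ independently from
$\hat P_\omega$. Given $z_1\prec z_2$, the event
$z_1\prec z_3\preceq z_2$ has probability $\rho-\rho=0$. The same holds
with $z_2$ and $z_3$ exchanged. Consequently
\[
(1-\rho)^2={\rm Prob}(z_1\prec z_2,\ z_1\prec z_3)=0.
\]
So ${\rm Prob}(z_1\prec z_2)=1-\rho=0$, and $z_1=z_2$ a.s. by symmetry.
Thus $\hat P_\omega$ is a point mass at some $Z(\cdot,\omega)$. On an
invariant Borel set of full measure, $Z$ is covariant and solves
\eqref{fp}.

Outside that set put $Y_1=0$ and $Z=z_*$, where $z_*$ is a fixed point of
$\cM(0,\cdot)$ in the nonempty compact convex set
$\{z\in\cK:\vartheta z=z\}$. \done

\noindent{\bf Proof of Theorem \ref{main}:} For (i), take
$(\hat\Omega,\hat P)$ from Lemma \ref{inv}, with $\pi(\omega,z)=\omega$ and
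$Z(t,(\omega,z))=z(t)$. For (ii), take $Z$ from Lemma \ref{contr},
\ref{mono} or \ref{one}. In each case $Y=Y_1+Z$ is covariant and satisfies
\eqref{ie} everywhere. The equations for the coordinates of $Z$ give, for
$s\le t$,
\[
Y(t)=T_{t-s}Y(s)+\int_s^tT_{t-r}F(r,Y(r))\,dr+\big[Y_1(t)-T_{t-s}Y_1(s)\big].
\]
The bracket is a version of
$\sum_k\int_s^t\sigma_k(r)T_{t-r}\phi_k\,dW^k(r)$. So this is the mild form
of \eqref{spde}, whose solution is pathwise unique by Gronwall's
inequality. Hence $Y(t)=u(t,s,Y(s),\cdot)$. \done

We now turn to the case left open in part (ii), beginning with the argument
of \cite{FZ}. The proof of Lemma 2.2 there bounds the mean square of a
Malliavin derivative, throughout $I=[r-2\tau,r+2\tau]$, by a continuous
solution of
\[
\alpha_r(t)=A\int_Ie^{-\beta|t-s|}\alpha_r(s)\,ds+B.
\]
The constants given there satisfy
$A\ge C\kappa^2/\big(\beta(1-e^{-\beta\tau})\big)$, where $C\ge1$ comes
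from expanding the square of a sum. Also $B>0$, unless $\kappa=0$ or the
noise vanishes. To serve as such a bound, $\alpha_r$ must have
$a:=\min_I\alpha_r\ge0$. Since
$\int_Ie^{-\beta|t-s|}ds\ge(1-e^{-\beta\tau})/\beta$ for $t\in I$, it
follows that
\[
a\ge(\kappa/\beta)^2a+B,
\]
which forces $\kappa<\beta$. Thus, for nonzero noise, Lemma \ref{contr}
covers every case in which that step is valid.

Our proofs of part (i) and of Lemma \ref{contr} apply unchanged to any
bounded continuous $F:\R\times H\to H$ which is $\tau$-periodic in $t$ and
$\kappa$-Lipschitz in $u$, with $b=\sup\|F\|$. In this class the extension
cannot be avoided, and the threshold $\beta$ cannot be raised.

\begin{thm}\label{counter}
Let $\varepsilon>0$. There are a hyperbolic operator $\cL$ on the unit disc
satisfying Condition (L), constants $\sigma_k$ of which only one is
nonzero, a number $\tau>0$, and a smooth bounded $\tau$-periodic map
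$F:\R\times H\to H$ with Lipschitz constant at most $\beta+\varepsilon$ in
$u$, such that \eqref{ie} has no covariant solution on Wiener space. The
same is true with $H=\R^3$ and $\cL=-{\rm Id}$.
\end{thm}

The idea of a random system on an interval with no invariant random point
is due to Ochs and Oseledets \cite{OO}. We realise such a system with
additive noise, on a segment which makes a half turn in each period.
\medskip

\pf Choose the following smooth functions:
\begin{itemize}
\item $p:\R\to[-2,2]$ odd, with $0\le p'\le1$, $p(\xi)=\xi$ for
$|\xi|\le1$, and $|p(\xi)|<|\xi|$ for $|\xi|>1$;
\item $g:\R\to[0,1]$ even, and positive exactly on $(-1,1)$;
\item $\chi:\mathbb C\to[0,1]$ compactly supported, and equal to $1$ on
$\{|z|\le3\}$.
\end{itemize}
For $\lambda>0$ and $0<\nu\le1$, consider on $\R\times\mathbb C$ the system
\begin{equation}\label{ex}
dy=-\lambda y\,dt+dW,\qquad dz=\big(-z+f(t,y,z)\big)dt,
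\end{equation}
where
\[
f(t,y,z)=i\nu\chi(z)z+e^{i\nu t}\big[p(\xi)+\nu\sin(\nu t)\sin(y)g(\xi)\big],
\qquad \xi={\rm Re}(e^{-i\nu t}z).
\]
The function $f$ is smooth and bounded, has period $\tau=\pi/\nu$, and has
Lipschitz constant at most $1+O(\nu)$ in $(y,z)$.

For the example in $\R^3$, take $\lambda=1$. On the disc, the Dirichlet
eigenvalues of $-\Delta$ satisfy
$\lambda_1+2<\lambda_2=\lambda_3<\lambda_4$. Take
$\cL=\Delta+\lambda_2-1$, so that $\mu_2=\mu_3=-1$ and $\beta=1$. In the
coordinates $u_k$ of $u$, put $z=u_2+iu_3$, $y=u_4$ and $\lambda=-\mu_4$.
Let $\sigma_4=1$, let the other $\sigma_k$ vanish, and let
$F=({\rm Re}f)\phi_2+({\rm Im}f)\phi_3$. In both cases the Lipschitz bound
holds for small $\nu$.

Suppose that a covariant solution exists. Then $y$ is the stationary
Ornstein-Uhlenbeck process, and $z$ is a bounded solution of \eqref{ex} on
$\R$. Since $(|z|^2)'\le-2|z|^2+6|z|\le9-|z|^2$, we have $|z|\le3$. So
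$\chi(z)=1$, and $\xi(t)={\rm Re}(e^{-i\nu t}z(t))$ satisfies
\[
\xi'=-\xi+p(\xi)+\nu\sin(\nu t)\sin(y)g(\xi),\qquad
\xi(t+\tau,\omega)=-\xi(t,\theta_\tau\omega).
\]
Put $X=\xi(0)$. The constants $\pm1$ solve this differential equation, so
the events $\{|X|>1\}$, $\{|X|=1\}$ and $\{|X|<1\}$ are
$\theta_\tau$-invariant. One of them has probability one.

If $|X|>1$ a.s., then $|\xi|$ is strictly decreasing, so
$|X\circ\theta_\tau|<|X|$. This is impossible for two bounded variables
with the same law.

If $|X|=1$ a.s., then $X\circ\theta_\tau=-X$. But $X$ is then
$\theta_{2\tau}$-invariant, and hence constant, which is a contradiction.

Finally, suppose that $|X|<1$ a.s. Let $\Phi$ be a primitive of $1/(\nu g)$
on $(-1,1)$. For $T\in2\tau\mathbb N$,
\[
S_T:=\int_0^T\sin(\nu s)\sin y(s)\,ds=\Phi(X\circ\theta_T)-\Phi(X).
\]
So $S_T/\sqrt T\to0$ in probability along these $T$. We compare $S_T$ with
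the Gaussian variable $U_T=\int_0^T\sin(\nu s)y(s)\,ds$. With
$v=1/(2\lambda)$ and $c_{sr}=E\,y(s)y(r)=ve^{-\lambda|s-r|}$, we have
\[
E\big[\sin y(s)\sin y(r)\big]=e^{-v}\sinh c_{sr},\qquad
E\big[y(r)\sin y(s)\big]=e^{-v/2}c_{sr}.
\]
Integrating gives $ES_T^2=O(T)$ and
\begin{equation}\label{pos}
\frac{E\,S_TU_T}{T}=e^{-v/2}\,\frac{EU_T^2}{T}\longrightarrow
\frac{e^{-v/2}}{2(\lambda^2+\nu^2)}>0 .
\end{equation}
However, $S_TU_T/T\to0$ in probability. By H\"older's inequality this
sequence is bounded in $L^{4/3}$, because $S_T/\sqrt T$ is bounded in $L^2$
and $U_T/\sqrt T$ is bounded in $L^4$. Its expectation therefore tends to
$0$, contradicting \eqref{pos}. \done

The example in $\R^3$ satisfies all the hypotheses of
\cite[Theorem 2.4]{FZZ}. The drift on the disc is nonlocal, so it does not
decide the remaining case of \cite[Theorem 2.4]{FZ}. It does show that a
proof of that case would have to use the pointwise form $F(t,u(x))$ of the
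nonlinearity, as Lemmas \ref{mono} and \ref{one} do.

\end{document}
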